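# Minimal realization in many variables: polynomial-time identification and worst-case hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** In one variable, the Loewner framework recovers a minimal linear system of order $m$ from $2m$ samples. Its extension to $n$ variables by Antoulas, Gosea and Poussot-Vassal needs exponentially many samples in $n$ and returns an exponentially large model. We remove both exponentials for almost every affinely parametrized system: $O(nm^3)$ samples and polynomially many operations recover the system itself, up to change of basis and transposition. The same holds for almost every symmetric system and almost every Roesser (LFT) model. Some restriction is necessary: we prove that minimal realization is NP-hard, and remains so in three variables under randomized reductions.

## 1. Introduction

### Setting

A *system* of order $m$ in $n$ variables is a triple $\Sigma=(L,b,c)$ with
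$$L(x)=x_0A_0+\dots+x_nA_n,\qquad A_i\in\mathbb C^{m\times m},\quad b,c\in\mathbb C^m,\quad \det L\not\equiv0 .$$
It *realizes* its transfer function
$$H=c^TL^{-1}b=p/q,\qquad q=\det L,\quad p=c^T\operatorname{adj}(L)\,b .$$
Setting $x_0=1$ and $x_1=s$ gives a descriptor system with $n-1$ affine parameters. Since $H$ is homogeneous of degree $-1$, sampling it is the same as sampling that system.

Systems $(L,b,c)$ and $(PLQ,Pb,Q^Tc)$, with $P,Q$ constant and invertible, are *equivalent*. They have the same transfer function, as does the *transpose* $\Sigma^T=(L^T,c,b)$.

Let $\deg H$ be the degree of the denominator of $H$ in lowest terms. Every realization has order at least $\deg H$. Call a realization *tight* if equality holds, that is, if $p$ and $q$ are coprime. Tight realizations are minimal.

"General" means outside a proper algebraic subset. It therefore includes almost all real choices.

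### Previous results

* **One variable.** Minimal realizations are unique (Kalman) and can be computed from $2m$ samples (Mayo–Antoulas, 2007).
* **Multivariate Loewner methods.** The source paper [AGP] computes $N=\prod(d_i+1)$ barycentric weights, where $d_i$ is the degree in the $i$-th variable. Its realization has size at least $\sqrt N$. For a general system, $N=(m+1)^n$. The p-AAA algorithm (Carracedo Rodriguez–Balicki–Gugercin, 2023) and its low-rank version (Balicki–Gugercin, 2025) do not guarantee a minimal realization.
* **Sparse interpolation** (Kaltofen–Yang, 2007; Cuyt–Lee, 2011) is polynomial in the number of monomials, which here is at least $\binom{n+m}{m}$.
* **Learning determinants.** Kayal (2012) recovers $L$ from $\det L$ when its entries are linearly independent, which requires $n+1\ge m^2$. Kayal–Nair–Saha (2019) reconstruct random matrix products under a similar restriction. Rank-one coefficients lead to principal minor assignment, for which efficient algorithms exist (Rising–Kulesza–Taskar, 2015, and recent work on read-once determinants). Reichstein–Vistoli (2017) proved that for $n\ge3$ a general $\det L$ determines $L$ up to finitely many equivalence classes.
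* **Multidimensional realization.** For noncommuting variables there is a complete theory (Schützenberger, Fliess, Ball–Groenewald–Malakorn), but it needs more than scalar samples. For commuting variables, the minimality problem goes back to Kung–Lévy–Morf–Kailath (1977).

I know of no earlier polynomial identification algorithm for general systems with arbitrary $n$ and $m$, and no earlier hardness theorem for this minimization problem. The literature is cited from memory.

### New results

Theorem A counts exact arithmetic operations, zero tests, random draws and univariate root extractions (eigenvalue computations). *Tame* systems are tight systems satisfying a geometric condition defined in Section 3. Put
$$\nu_m=\tfrac16(m+1)(m+2)(2m+3)-1 .$$

**Theorem A (identification).** Let $n,m\ge3$.

1. Given $m$, a randomized algorithm takes $(n-2)\nu_m$ values of the transfer function of any tame system $\Sigma$ of order $m$. With probability one it returns a system equivalent to $\Sigma$ or $\Sigma^T$. Its cost is polynomial in $n$ and $m$.
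2. A general member of each of these families is tame:
   * (a) all systems of order $m$;
   * (b) symmetric systems, with $A_i=A_i^T$ and $b=c$;
   * (c) Roesser systems, with $L=\operatorname{diag}(x_1I_{r_1},\dots,x_nI_{r_n})-x_0A$, for any block sizes $r_i\ge1$.
3. For a general system in (a), $\nu_m$ values and $(n-3)m^2$ directional derivatives suffice. No set of fewer than $(n-1)m^2+2m$ values and derivatives, at locations fixed in advance, determines its transfer function.

For $n=20$ and $m=10$, the algorithm uses 9,090 values and returns a model of order 10. The method of [AGP] has $11^{20}\approx 6.7\cdot10^{20}$ weights.

**Theorem B (uniqueness).** Let $m\ge3$. Up to equivalence, the number of minimal realizations of the transfer function of a general system of order $m$ is
$$1\quad(n=1),\qquad \binom{m(m-1)}{m(m-1)/2}\quad(n=2),\qquad 2\quad(n\ge3).$$

The case $n=1$ is Kalman's, and the case $n=2$ follows from a classical construction of Dixon. They are included for contrast.

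Call $H=p/q$, in lowest terms, *mild* if along every component of $\{p=q=0\}$ at least one of $p,q$ has multiplicity one.

**Theorem C (three variables decide).** Let $H$ be mild, with $\deg H\ge2$ and $n\ge3$. Let $W\subset\mathbb C^{n+1}$ be a general four-dimensional subspace, so that $H|_W$ has three affine variables. Then restriction is a bijection between the equivalence classes of tight realizations of $H$ and those of $H|_W$. This fails with two variables in place of three.

**Theorem D (hardness).** It is NP-hard to decide whether a rational function has a realization of order at most $m$. This holds even when $m=\deg H$ and the denominator is a product of distinct linear forms. The input may be a sum of fractions or a nonminimal integer system.

For $n=3$, with numerator and denominator given by dense lists of integer coefficients, there is no polynomial-time algorithm unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Both statements hold for realizations over $\mathbb Q$, $\mathbb R$ or $\mathbb C$.

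Theorem A concerns exact data. I do not prove stability under noise.

**Borrowed ideas.** Building a determinantal representation from half of an intersection divisor goes back to Dixon (1902); see also Beauville (2000) and Plaumann–Vinzant (2013). Working on random slices follows Kaltofen–Trager (1990). Section 6 uses a standard lifting argument for Cohen–Macaulay schemes (compare Huneke–Ulrich, 1993). Landsberg–Ressayre studied determinantal representations with an assumed symmetry. In Section 7 the symmetry is forced.

## 2. Realizations and the base locus

Let $S=\mathbb C[x_0,\dots,x_n]$, and let $S_k$ denote the forms of degree $k$. Fix a tight system of order $m\ge2$ and put
$$v=\operatorname{adj}(L)b,\qquad u=\operatorname{adj}(L)^Tc .$$
Let $V\subset S_{m-1}$ be the span of the entries of $v$. Let $I$ and $J$ be the ideals generated by the entries of $v$ and $u$, and let $B,C\subset\mathbb P^n$ be the schemes they define.

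Since $p=c^Tv$ and $Lv=qb$, we have $(p,q)\subset I$. Thus $I$ is the ideal of maximal minors of $[L\ \ b]$, and $B$ is where the Hautus controllability test fails. Likewise $(p,q)\subset J$, and $C$ is where observability fails.

The $2\times2$ minors of $\operatorname{adj}L$ are divisible by $q$ (Jacobi), so
$$p\operatorname{adj}L\equiv vu^T\pmod q. \tag{1}$$
Hence the *base locus* $\Gamma=\{p=q=0\}$ equals $B\cup C$ as a set. The data determine $\Gamma$. The next lemma shows that finding $B$ inside it determines the system.

**Lemma 1.**

1. The entries of $v$ are linearly independent, and $I$ has a resolution
$$0\to S(-m)^{m-1}\to S(-m+1)^m\to I\to0. \tag{2}$$
The ideal $I$ is unmixed of height two and has degree $\binom m2$.
2. The pair $(H,V)$ determines the system up to equivalence, by linear algebra. An equivalence between two tight systems is unique.
3. Conversely, every ideal that contains $p,q$ and has a resolution (2) is the ideal $I$ of a tight realization of $p/q$.

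*Proof.* We use the Hilbert–Burch theorem [E, Thm. 20.15]. If the maximal minors of an $(m-1)\times m$ matrix generate a proper ideal of height at least two, then the matrix resolves that ideal. Conversely, in a resolution (2) the generators are a common scalar multiple of the signed maximal minors.

(1) Use row operations to make $b$ the last unit vector. The entries of $v$ are then the signed maximal minors of the first $m-1$ rows of $L$. Their ideal contains the coprime forms $p,q$, so Hilbert–Burch gives (2) and their independence. Thus $S/I$ is Cohen–Macaulay of codimension two, hence unmixed. Its Hilbert series is
$$\frac{1+2t+\dots+(m-1)t^{m-2}}{(1-t)^{n-1}},$$
which gives the degree.

(2) Consider
$$\mathcal E=\{(\lambda,\gamma)\in S_1^m\times\mathbb C:\ \lambda^Tv=\gamma q\}.$$
By (2), its subspace $\gamma=0$ has dimension $m-1$. So the $m$ independent rows of $[L\ \ b]$ form a basis of $\mathcal E$. The vector $c$ is determined by $p=c^Tv$. Other choices of bases of $V$ and $\mathcal E$ give equivalent systems.

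If $(P,Q)$ fixes the system, then $Q^{-1}L^{-1}b=L^{-1}b$. Independence of the entries forces $Q$ to be the identity, and then $P$ is too.

(3) Let $M$ be the matrix of the resolution and $v$ its vector of signed minors. Write $q=\lambda^Tv$ and $p=c^Tv$. Append the row $\lambda^T$ to $M$ to get $L$, and let $b$ be the last unit vector. ∎

For a component $F$ of $\Gamma$, let $(\mathcal O_F,\mathfrak m_F)$ be the localization of $S$ at the prime ideal of $F$. It is a regular local ring of dimension two. A form has multiplicity at least $k$ along $F$ if it lies in $\mathfrak m_F^k$, or equivalently if its derivatives of order less than $k$ vanish on $F$. Unmixedness gives
$$I=\bigcap_F\,(I\mathcal O_F\cap S). \tag{3}$$

We use two standard forms of Bertini's theorem over $\mathbb C$ [J, FOV].

* **(B1)** Suppose a morphism from an irreducible variety to projective space has image of dimension at least two. Then the preimage of a general hyperplane is irreducible, and is smooth wherever the variety is.
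* **(B2)** Take a pure-dimensional projective scheme without embedded components. A general linear section of positive dimension also has none. Its components are the sections of the original components. They are distinct, are generically transverse intersections, and have the same lengths as before.

**Lemma 2.** Restrict coprime $p,q$ to a general subspace $W$ of dimension at least four. They remain coprime, the components of their base locus are the $F\cap\mathbb PW$, and their multiplicities are unchanged. Any equality $I\mathcal O_F=\mathfrak m_F^k$ persists.

*Proof.* The first two claims follow from (B2). Near a general point of $F$, choose local equations $\tau_1,\tau_2$ for $F$. There the leading forms of $p,q$ in $\tau_1,\tau_2$ are nonzero, and the stated equality reads $I=(\tau_1,\tau_2)^k$. A general $W$ meets $F$ transversally at such points, so $\tau_1,\tau_2$ restrict to local equations of the section. ∎

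## 3. Tame systems

Let $\mu_F$ be the multiplicity of $q$ along a component $F$ of $\Gamma$. Call $F$ *simple* if $\mu_F=1$, and a *crossing* otherwise.

**Definition.** A tight system is *tame* if there is a simple component $Z_b$ such that
$$I\mathcal O_{Z_b}=\mathfrak m_{Z_b},\qquad I\mathcal O_F=\mathfrak m_F^{\mu_F-1}\quad\text{for every other component }F,$$
and the same holds for $J$ with a simple component $Z_c$. We allow $Z_b=Z_c$.

When there are no crossings, this says that $B$ and $C$ are reduced and irreducible.

Since $\Gamma=B\cup C$, the simple components of a tame system are exactly $Z_b$ and $Z_c$. For a simple component $Z$ define
$$V(Z)=\{f\in S_{m-1}:\ f|_Z=0,\ \ \operatorname{mult}_Ff\ge\mu_F-1\text{ for all }F\}. \tag{4}$$
This space depends only on $H$ and $Z$. By (3), the space $V$ of $\Sigma$ is $V(Z_b)$, and that of $\Sigma^T$ is $V(Z_c)$.

**Proposition 3.** Let $X=\{\det L=0\}$. Suppose that:

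1. $\det L$ is irreducible.
2. The maps $x\mapsto\ker L(x)$ and $x\mapsto\ker L(x)^T$, defined on the corank-one locus $X_1\subset X$, have images of dimension at least two.
3. On each codimension-two component of $\{\operatorname{corank}L\ge2\}$, the form $\det(N_l^TL(x)N_r)$ is nonzero and squarefree. Here $N_l,N_r$ are bases of the left and right kernels at a general point of the component.

Then there are dense open sets $U,U'\subset\mathbb C^m$ such that $(L,b,c)$ is tame for all $b\in U$ and $c\in U'$.

*Proof.* The set $X_1$ contains the smooth locus of $X$. Locally on $X_1$ we have $\operatorname{adj}L=\xi\eta^T$, with nowhere vanishing kernel vectors $\xi,\eta$. For general $b$ and general $c$, neither $\eta^Tb$ nor $c^T\xi$ vanishes identically. So $p\ne0$, and irreducibility of $q$ makes the system tight.

On $X_1$, the scheme $B$ is defined by $\eta^Tb=0$. For general $b$ it contains no component of $X_1\cap\operatorname{Sing}X$, and by (B1) it is irreducible and generically reduced. Its closure is a simple component $Z_b$ with $I\mathcal O_{Z_b}=\mathfrak m_{Z_b}$. We obtain $Z_c$ in the same way. If $Z_c\neq Z_b$, neither lies in the other's scheme, as the definition requires.

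Every remaining component $F$ of $\Gamma$ has generic corank $r\ge2$. Fix a general point $z$ of the cone over $F$, and local equations $\tau_1,\tau_2$ for that cone. Taking a Schur complement near $z$ replaces $L$ by an $r\times r$ matrix $R=\tau_1R_1+\tau_2R_2$, whose linear part at $z$ is $N_l^TL(x)N_r$. Hence $\mu_F=r$.

Locally, $I$ is generated by the maximal minors of $[R\ \ \beta]$, where $\beta(z)=N_l^Tb$. So $I\subset(\tau_1,\tau_2)^{r-1}$.

By hypothesis 3, the pencil $\tau_1R_1(z)+\tau_2R_2(z)$ is equivalent to $\operatorname{diag}(\lambda_1,\dots,\lambda_r)$, with pairwise nonproportional linear forms $\lambda_i$. For general $b$, the leading forms of the minors involving $\beta$ are then nonzero multiples of $\prod_{j\ne i}\lambda_j$. These products are the Lagrange basis of the binary forms of degree $r-1$. Nakayama's lemma gives $I=(\tau_1,\tau_2)^{r-1}$ near $z$. The argument for $J$ is the same. ∎

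### Proof of Theorem A(2)

Tameness is a constructible condition, so it suffices to verify Proposition 3 for a general $L$ in each family. In family (b) we then take $b=c\in U\cap U'$.

**Families (a) and (b).** The generic determinant and the generic symmetric determinant are irreducible. Their corank-two loci have codimension four and three, respectively. A general linear substitution therefore satisfies hypothesis 1, and hypothesis 3 is vacuous. In particular, these systems have no crossings.

The triples $(L,[x],[\xi])$ with $L(x)\xi=0$ form a vector bundle over $\mathbb P^n\times\mathbb P^{m-1}$, hence an irreducible variety. On it, the open condition
$$\dim\operatorname{span}(A_0\xi,\dots,A_n\xi)\ge3$$
is nonempty: take $x=(1,0,\dots,0)$ and $A_0=0$, and prescribe $A_1\xi,A_2\xi,A_3\xi$. So the condition holds for general $L$ at a general point of $X$. The fibre of the kernel map through that point has dimension at most $n-3$. Since $\dim X=n-1$, the image has dimension at least two. The same applies to $L^T$.

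**Family (c).** Irreducibility is an open condition, so one example proves hypothesis 1. Let $A$ be a diagonal matrix with distinct entries plus a cyclic shift. Then
$$q(1,x_1,\dots,x_n)=f(x_1)\,g(x_2,\dots,x_n)\pm1,$$
with $g$ squarefree and nonconstant. This polynomial is primitive in $x_1$. Eisenstein's criterion, applied to the reversed polynomial at a prime factor of $g$, shows that it is irreducible.

The principal minors of $L$ of size $m-1$ are nonzero, so they are not divisible by the irreducible form $q$. Hence a general kernel vector $\xi$ has no zero entry. On $x_0=1$ it determines $x$ through the block equations $x_i\xi_i=(A\xi)_i$. The kernel maps are therefore generically injective, which gives hypothesis 2.

On $x_0\ne0$, the corank-two locus has codimension at least four for general $A$, by a dimension count. On $x_0=0$, its codimension-two components are $\{x_0=x_i=0\}$ for $r_i\ge2$. There $N_l^TLN_r=x_iI_{r_i}-x_0A_{ii}$, whose determinant is squarefree for general $A$. This gives hypothesis 3. ∎

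## 4. The algorithm: proof of Theorem A(1)

All random choices below are general with probability one. Choose a random basis $e_0,\dots,e_n$ of $\mathbb C^{n+1}$ and put
$$\Pi=\langle e_0,e_1,e_2\rangle,\qquad W_i=\Pi+\langle e_i\rangle\quad(3\le i\le n).$$
By Lemma 2, each $\Sigma|_{W_i}$ is tame. The plane $\mathbb P\Pi$ meets $\Gamma$ in finitely many points, so $\Sigma|_\Pi$ is tight. Perform Steps 1–3 on each $W_i$.

**Step 1: interpolate.** Consider the linear map $(p',q')\mapsto p'-Hq'$ on pairs of forms of degrees $m-1$ and $m$ in four variables. By coprimality, its kernel is spanned by $(p,q)$. Its image therefore has dimension
$$\binom{m+2}3+\binom{m+3}3-1=\nu_m.$$
A function in this image that vanishes at $\nu_m$ general points is zero. So $\nu_m$ samples and one null-space computation give $(p,q)|_{W_i}$ up to a common scalar.

**Step 2: split the base curve.** In random coordinates, eliminate one variable from $p,q$ by a resultant. The result is a ternary form of degree $m(m-1)$. Its distinct irreducible factors correspond to the components of the curve $\{p=q=0\}$. Factor it. Bivariate factorization over $\mathbb C$ takes polynomially many field operations and univariate root extractions [K, G].

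Intersect the curve with $m+1$ random planes, again using resultants and root extraction. This gives $(m+1)\deg F$ distinct points on each component $F$. The factors tell us which points lie on which component.

By Bézout's theorem, a form of degree at most $m$ vanishes on $F$ exactly when it vanishes at those points. Applying this test to derivatives computes every $\mu_F$. It also turns (4) into a linear system of size polynomial in $m$.

**Step 3: realize.** For each of the one or two simple components $Z$, compute $V(Z)$ and apply Lemma 1(2). This yields $\Sigma|_{W_i}$ and $\Sigma^T|_{W_i}$ up to equivalence, without telling us which is which. If there is only one simple component, the two are equivalent.

**Step 4: glue.** Keep one of the systems found on $W_3$. After replacing $\Sigma$ by a system equivalent to it or to its transpose, we may assume that the kept system is exactly $\Sigma|_{W_3}$.

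For $i>3$, select the candidate on $W_i$ whose space $V$ has the same restriction to $\Pi$ as that of the kept system. The candidate equivalent to $\Sigma|_{W_i}$ passes this test. If $Z_b\ne Z_c$, the other fails it, because the nonempty set $Z_c\cap\mathbb P\Pi$ is disjoint from $B$.

Using Lemma 1(2), compute the equivalence that makes the selected candidate equal to $\Sigma$ on $\Pi$, and apply it. The result differs from $\Sigma|_{W_i}$ by an equivalence fixing $\Sigma|_\Pi$. By Lemma 1(2), that equivalence is the identity. We have therefore found $L(e_i)$.

The matrices $L(e_0),\dots,L(e_n)$ determine $L$. There are $n-2$ slices, each using $\nu_m$ samples. Every nonlinear computation involves at most four variables and polynomially bounded degrees, so the total cost is polynomial. ∎

**Several inputs and outputs.** It is enough that one scalar channel be tame. Recover that channel and its transpose. For each of the two, solve for the other output vectors from the same column of the transfer matrix, and for the other input vectors from the same row. By Lemma 1(1), each vector takes $m$ samples. One further random matrix sample selects a correct candidate.

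## 5. Uniqueness and sample bounds

### Proof of Theorem B

A general system is tight, so the minimal realizations of its transfer function are the tight ones.

**Case $n=1$.** Here $\dim S_{m-1}=m$, so $V=S_{m-1}$. Apply Lemma 1(2).

**Case $n\ge3$.** A general system is tame without crossings. So $\Gamma=Z_b\cup Z_c$, and both components have degree $\binom m2$. They are distinct, because a general $c$ does not annihilate the kernel vector at a chosen corank-one point of $Z_b$.

The ideal of any tight realization is unmixed, is supported on $\Gamma$, and has degree $\binom m2$. It must therefore be the prime ideal of $Z_b$ or of $Z_c$. Lemma 1(2) gives exactly two classes.

**Case $n=2$.** Let $p,q$ be any forms of degrees $m-1,m$ that meet in $m(m-1)$ distinct points. By Lemma 1(1), a tight realization selects $\binom m2$ of these points lying on no curve of degree $m-2$.

Conversely, take such a subset. Its coordinate ring modulo a general linear form has length $\binom m2$ and no relations in degrees below $m-1$. It is therefore $\mathbb C[x_0,x_1]/(x_0,x_1)^{m-1}$. Factoring out a linear nonzerodivisor preserves graded Betti numbers, so the ideal of the subset has resolution (2). By Lemma 1, the classes of tight realizations correspond exactly to these subsets.

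At least one such subset exists. Indeed, the saturated ideal $(p,q)$ contains no nonzero form of degree $m-2$, so evaluations at the points of $\Gamma$ span the dual of $S_{m-2}$, and we can choose a basis among them. In particular, a general system gives a general pair $(p,q)$.

Harris's uniform position theorem [ACGH, III.1] says that equal-sized subsets of a general hyperplane section of an irreducible curve impose equally many conditions on any fixed linear system. Apply it to the smooth curve $q=0$, embedded by forms of degree $m-1$. For general $(p,q)$, every subset of size $\binom m2$ then qualifies. ∎

### Proof of Theorem A(3)

**Upper bound.** Run Steps 1–3 on $W_3$ only, and normalize $\Sigma$ as in Step 4. On $\Pi$ we now know $u,v,q$, and
$$\partial_{e_i}H=-\,u^TL(e_i)\,v/q^2 .$$
We claim that $A\mapsto(u^TAv)|_\Pi$ is injective on $m\times m$ matrices. Given this, derivatives at $m^2$ general points of $\Pi$ determine each remaining $L(e_i)$ by one linear solve.

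Work on $\Pi$ and suppose $u^TAv=0$. By (1), $q$ divides $p\operatorname{adj}(L)Av$. Hence
$$f=\operatorname{adj}(L)Av/q$$
is a vector of forms of degree $m-2$. It satisfies $Lf=Av$ and $c^Tf=0$.

On the general plane, $B$ is reduced and disjoint from $C$. At a point of $B$ we have $v=0$, so $Lf=0$ and $c^Tf=0$. The system is observable at that point, so $f$ vanishes there. Thus the entries of $f$ lie in the ideal $I$ of $\Sigma|_\Pi$, which is generated in degree $m-1$. Therefore $f=0$, so $Av=0$, and $A=0$ by Lemma 1(1).

**Lower bound.** Consider the systems with $A_1$ the identity, $A_0$ diagonal and $b=(1,\dots,1)^T$. They have $(n-1)m^2+2m$ free parameters. A general equivalence class meets this family in a finite nonempty set. By Theorem B, the map from this family to transfer functions is generically finite.

A smaller number of samples defines a rational map on the family whose general fibres have positive dimension. Infinitely many transfer functions then fit the same samples. ∎

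## 6. Proof of Theorem C

Since $H$ is mild, each $\mathcal O_F/(p,q)$ is a quotient of a discrete valuation ring, of some finite length $e_F$. Its ideals are the powers of its maximal ideal. So the unmixed codimension-two subschemes of $\Gamma$ are the finitely many schemes $B(k)$ with local ideals
$$(p,q)+\mathfrak m_F^{k_F},\qquad 0\le k_F\le e_F. \tag{5}$$

Extend $W$ to a general flag of subspaces. By Lemma 2 and (B2), the same description holds on each member of the flag, and the section of $B(k)$ is the scheme with the same indices $k$. By Lemma 1, restriction is therefore injective on classes of tight realizations.

For surjectivity, it suffices to lift resolution (2) one step up the flag. Let $B=B(k)\subset\mathbb P^r$ with $r\ge4$. Suppose that the saturated ideal of its section $B'=B\cap\{h=0\}$ has resolution (2). Since $r-1\ge3$, that resolution gives $H^1(\mathcal I_{B'}(j))=0$ for all $j$. The exact sequence
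$$0\to\mathcal I_B(j-1)\xrightarrow{\,h\,}\mathcal I_B(j)\to\mathcal I_{B'}(j)\to0$$
then shows that $H^1(\mathcal I_B(j-1))\to H^1(\mathcal I_B(j))$ is onto for all $j$.

For $j\ll0$ we have $H^1(\mathcal I_B(j))=H^0(\mathcal O_B(j))=0$, because $B$ has no zero-dimensional associated points. So these groups vanish for every $j$.

Consequently the saturated ideal of $B$ restricts onto that of $B'$. Since $h$ is a nonzerodivisor on the coordinate ring of $B$, the two ideals have the same graded Betti numbers. Thus (2) lifts, and at the top of the flag Lemma 1(3) gives the realization.

Finally, let $n=3$ and $m\ge3$. A general $p/q$ has $\nu_m$ parameters, while transfer functions of order $m$ have only $2m^2+2m<\nu_m$. So a general $p/q$ has no tight realization. Its restriction to a general plane has one, by Section 5. ∎

## 7. Proof of Theorem D

We reduce from two-colourability of 3-uniform hypergraphs, which is NP-complete [L]. Given a set of triples of vertices, we must decide whether the vertices can be coloured red and blue with no monochromatic triple.

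### The construction

Introduce variables $z,z'$, variables $a_i,w_i$ for each vertex $i$, and variables $\alpha_t,\beta_t,w_t$ for each triple $t$. Name the three forms $\alpha_t,\ \beta_t,\ -\alpha_t-\beta_t$ as $\ell_{ti}$, for $i\in t$.

Call $z,z'$, the $a_i$ and the $\ell_{ti}$ the *poles*. The pole $a_i$ *belongs to* $i$, and $\ell_{ti}$ belongs to $t$. Let $m$ be the number of poles.

Let $\mathcal G$ be the list of all the functions
$$1,\qquad \frac{w_i}{a_i},\qquad \frac{w_t}{\ell_{ti}},\qquad \frac{w_iw_t}{a_i\ell_{ti}},\qquad \frac{w_t^2}{\alpha_t\beta_t},$$
where $i\in t$ whenever both indices occur. With a new variable $y_g$ for each $g\in\mathcal G$, put
$$H=\frac1{zz'}\sum_{g\in\mathcal G}y_g\,g .$$
Its reduced denominator $q$ is the product of the poles, so $\deg H=m$. Each summand has a bidiagonal realization of order at most four. Hence $H$ can also be presented as an integer system of polynomial size.

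**Claim.** $H$ has a realization of order $m$ if and only if the hypergraph is two-colourable.

### A colouring gives a realization

Give $a_i$ the colour of $i$, and give $\ell_{ti}$ the opposite colour. For a pole $\ell$ belonging to $k$, put $\phi_\ell=w_k/\ell$.

Every $g\in\mathcal G$ is a linear combination of products of an element of $\{1\}\cup\{\phi_\ell:\ell\text{ red}\}$ with an element of $\{1\}\cup\{\phi_\ell:\ell\text{ blue}\}$. This is clear for the first four types. For the last type, the three functions belonging to $t$ satisfy
$$\phi_1\phi_2+\phi_2\phi_3+\phi_1\phi_3=0,$$
and two of these three products pair a red pole with a blue one.

Write the equations $z\xi_0=1$ and $\ell\xi_\ell=w_k\xi_0$, for the red poles $\ell$, as $L_1\xi=b_1$. Their solution has entries $1/z$ and $\phi_\ell/z$. Define $L_2\xi'=b_2$ in the same way from $z'$ and the blue poles. Then $H=\xi^TY\xi'$ for a matrix $Y$ linear in the $y_g$. So
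$$L=\begin{pmatrix}L_1^T&-Y\\0&L_2\end{pmatrix},\qquad b=\binom0{b_2},\qquad c=\binom{b_1}0$$
is an integer realization of order $m$.

### A realization gives a colouring

Suppose $H=p/q$ has a complex realization of order $m$. It is tight.

**Step 1: $H$ is mild.** If $q$ has multiplicity at least two along $F$, then $F$ is cut out by two poles.

If both belong to one triple $t$, take $g=w_t^2/(\alpha_t\beta_t)$. Otherwise exactly two poles vanish on $F$, and we take a $g$ such that one of them occurs in the denominator of $g/(zz')$. In both cases, the coefficient $qg/(zz')$ of $y_g$ in $p$ has multiplicity at most one along $F$. The equations of $F$ do not involve the $y$'s, so the same holds for $p$.

**Step 2: the realization can be graded.** Take the free abelian group with generators $\omega$ and $\epsilon_k$, where $k$ runs over vertices and triples. Give the variables occurring in poles weight $0$, and set
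$$\operatorname{wt}(w_k)=\epsilon_k,\qquad \operatorname{wt}(y_g)=\omega-\operatorname{wt}(g).$$
Then $q$ has weight $0$ and $p$ has weight $\omega$.

The corresponding torus preserves the ideal $(p,q)$. Being connected, it preserves each component $F$, and hence each ideal (5). By (3), it preserves $I$.

So $V$ has a basis of weight vectors, and the space $\mathcal E$ of Lemma 1 then has one too. In the resulting equivalent realization, every row and column has a weight, and each entry of $L$ has weight equal to its row weight minus its column weight. The vector $b$ is supported in weight $0$, and $c$ in weight $\omega$.

**Step 3: expansion in paths.** Let $L_0$ be $L$ with all $w_k$ and $y_g$ set to zero. Its determinant is still a nonzero multiple of $q$. So $L_0$ is block diagonal, with a square block $D_d$ for each weight $d$.

Call $d$ *occupied* if its block is nonempty. Each pole divides exactly one $\det D_d$, and we say that it *sits at* $d$. At least one pole sits at each occupied weight.

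Put $N=L_0-L$. The homomorphism $\epsilon_k\mapsto1$, $\omega\mapsto3$ is positive on the weights of all $w_k$ and $y_g$. So $L_0^{-1}N$ is nilpotent, and
$$H=\sum_{j\ge0}c^T(L_0^{-1}N)^jL_0^{-1}b .$$
This is a sum over paths from $0$ to $\omega$ through occupied weights. Each step is labelled by a variable $w_k$ or $y_g$ and adds that variable's weight. A path contributes the product of its labels times a rational function of the pole variables. The denominator of that function involves only poles sitting on the path.

Comparing coefficients of monomials in the $w$'s and $y$'s gives:

> (∗) For each $g\in\mathcal G$, every pole of $g/(zz')$ sits on some path whose labels are, in some order, $y_g$ and the $w$-factors of $g$.

**Step 4: reading off the colours.** Write $\bar\epsilon_k=\omega-\epsilon_k$.

Taking $g=1$ in (∗) shows that $z$ and $z'$ sit at $0$ or $\omega$. Taking $g=w_k/\ell$ shows that a pole belonging to $k$ sits at $0$, $\omega$, $\epsilon_k$ or $\bar\epsilon_k$. It also shows that at least one of $\epsilon_k,\bar\epsilon_k$ is occupied.

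This accounts for every pole. So no other weights are occupied, and only poles belonging to $k$ can sit at $\epsilon_k$ or $\bar\epsilon_k$.

A vertex $i$ has just one pole, so exactly one of $\epsilon_i,\bar\epsilon_i$ is occupied. Colour $i$ red if it is $\epsilon_i$, and blue otherwise.

Fix a triple $t$. For $g=w_t^2/(\alpha_t\beta_t)$, the only possible path is $(0,\epsilon_t,\bar\epsilon_t,\omega)$, so both middle weights are occupied. Hence some $\ell_{ti}$ sits at $\epsilon_t$ and some $\ell_{tj}$ sits at $\bar\epsilon_t$.

For $g=w_iw_t/(a_i\ell_{ti})$, the only possible paths are
$$(0,\epsilon_t,\bar\epsilon_i,\omega)\qquad\text{and}\qquad(0,\epsilon_i,\bar\epsilon_t,\omega).$$
Since $\ell_{ti}$ sits at $\epsilon_t$, (∗) forces the first path to exist. So $i$ is blue. The same argument shows that $j$ is red. Thus $t$ is not monochromatic.

This proves the Claim and the first assertion of Theorem D. It holds over $\mathbb Q$, $\mathbb R$ and $\mathbb C$, since a colouring gives an integer realization and any complex realization gives a colouring.

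### Three variables

Let $n+1$ be the number of variables of $H$. Substitute $x=G\zeta$, where $\zeta\in\mathbb C^4$ and $G$ is a random integer $(n+1)\times4$ matrix.

If the hypergraph is colourable, then $H\circ G$ has a realization of order $m$ over $\mathbb Q$ whenever $q\circ G\not\equiv0$.

Suppose it is not colourable. For general $G$ we have $\deg(H\circ G)=m$. By Step 1, the Claim and Theorem C, $H\circ G$ then has no realization of order at most $m$. It remains to bound the exceptional set of $G$.

Smaller realizations can be padded to order $m$. So consider the identity in $\zeta$
$$q(G\zeta)\,c^T\operatorname{adj}(L'(\zeta))\,b=p(G\zeta)\det L'(\zeta).$$
It gives equations of degree at most $2m+1$ in the $T=4(n+1)+4m^2+2m$ unknown entries of $(G,L',b,c)$. By Bézout's inequality [H], the degrees of the irreducible components of the solution set sum to at most $(2m+1)^T$.

Discard the components on which $\det L'$ or $q\circ G$ is always the zero form. On each remaining component, a dense open subset consists of realizations of $H\circ G$. So none of them projects dominantly to the space of matrices $G$. Linear projection does not increase degree, and a proper subvariety lies in a hypersurface of no larger degree. Hence all exceptional $G$, including those with $q\circ G\equiv0$, lie in a hypersurface of degree at most
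$$\Delta=(2m+1)^T+m .$$

Draw the entries of $G$ uniformly from $\{1,\dots,4\Delta\}$. By the Schwartz–Zippel lemma, the reduction is correct with probability at least $3/4$. The entries have polynomially many bits, so the four-variable forms $p\circ G$ and $q\circ G$ can be expanded in polynomial time. A polynomial-time algorithm for three affine variables would therefore give $\mathrm{NP}\subseteq\mathrm{BPP}$. ∎

In particular, extending Theorem A from tame systems to all tight systems would solve an NP-complete problem at polynomial cost in the same model of computation. One would run the algorithm on the function $H$ above and test its output at a random point.
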